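\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sE{{\mathfrak E}} \def\sF{{\mathfrak F}}
\def\sH{{\mathfrak H}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dM{{\mathbb M}}
\def\dT{{\mathbb T}} \def\dZ{{\mathbb Z}}
\def\cD{{\mathcal D}} \def\cF{{\mathcal F}} \def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\bL{{\mathbf L}} \def\bE{{\mathbf E}} \def\bP{{\mathbf P}}
\def\RE{{\rm Re\,}} \def\tr{{\rm tr\,}} \def\ran{{\rm ran\,}}
\def\rank{{\rm rank\,}} \def\ind{{\rm ind\,}} \def\diag{{\rm diag\,}}
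\def\cb{{\rm cb}}
\def\wt{\widetilde} \def\ovl{\overline} \def\e{\varepsilon}
\def\uphar{{\upharpoonright\,}}

\begin{document}
\title[Similarity to a contraction and block CMV matrices]
{The Halmos similarity problem for finite rank perturbations and block
CMV matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halmos asked whether every polynomially bounded Hilbert space operator is
similar to a contraction, and Pisier showed that in general it is not. We prove
that the answer is affirmative for every finite rank perturbation of a
contraction. The condition number of the similarity is at most $cr^4M$, where
$r$ is the rank of the perturbation and $M$ is the polynomial bound. If
$I-T^*T$ and $I-TT^*$ have finite rank, the contraction can be chosen with
finite defect numbers. Consequently, such an operator $T$ is polynomially
bounded if and only if it is similar to the orthogonal sum of a unitary
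operator and a truncated block CMV matrix whose Schur parameters are finite
matrices. Polynomial boundedness cannot be replaced here by power boundedness,
even for a rank one perturbation of a scalar truncated CMV matrix, and finite
rank cannot be replaced by any rate of decay of the singular values.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All Hilbert spaces in this paper are complex and separable. We write
$\bL(\sH_1,\sH_2)$ for the bounded operators from $\sH_1$ to $\sH_2$, and
$\bL(\sH)$ if the two spaces are equal to $\sH$. The open unit disk and the unit
circle are denoted by $\dD$ and $\dT$, and $m$ is the normalized Lebesgue measure
on $\dT$. For a contraction $T$ we put $D_T=(I-T^*T)^{1/2}$, and $\sD_T$ is the
closure of $\ran D_T$. The numbers $\dim\sD_T$ and $\dim\sD_{T^*}$ are the
\textit{defect numbers} of $T$. An arbitrary $T\in\bL(\sH)$ is said to have
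\textit{finite defects} if $I-T^*T$ and $I-TT^*$ are of finite rank. The letter
$c$ stands for positive absolute constants, which may change from line to line.

Let $\dM_N$ be the space of complex $N\times N$ matrices, and let $\|P\|_\infty$
be the maximum over $\dT$ of the operator norm of a scalar or matrix polynomial
$P$. An operator $T\in\bL(\sH)$ is called
\begin{itemize}
\item \textit{power bounded} if $\sup_{n\ge0}\|T^n\|<\infty$;
\item \textit{polynomially bounded} if
$M(T):=\sup\{\|p(T)\|:\|p\|_\infty\le1\}<\infty$, where $p$ runs over scalar
polynomials;
\item \textit{completely polynomially bounded} if
\[
M_\cb(T):=\sup\left\{\big\|[p_{ij}(T)]_{i,j=1}^N\big\|:\;N\ge1,\;
\big\|[p_{ij}]_{i,j=1}^N\big\|_\infty\le1\right\}<\infty .
\]
\end{itemize}

Contractions admit a variety of models \cite{SF}, \cite{Nik}, and they are the
state space operators of passive discrete time-invariant systems \cite{Arov}.
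One model is built from Schur parameters alone. Let
$\Gamma_0\in\bL(\sM,\sN)$ and
$\Gamma_n\in\bL(\sD_{\Gamma_{n-1}},\sD_{\Gamma^*_{n-1}})$, $n\ge1$, be
contractions, and let
\[
{\bf J}_{\Gamma}=\begin{bmatrix}\Gamma&D_{\Gamma^*}\\
D_\Gamma&-\Gamma^*\end{bmatrix}.
\]
The \textit{truncated block operator CMV matrix} of this sequence is the five
diagonal block matrix
\[
\cT_0(\{\Gamma_n\}_{n\ge0})=
\left((-\Gamma_0^*)\oplus{\bf J}_{\Gamma_2}\oplus{\bf J}_{\Gamma_4}\oplus\cdots\right)
\left({\bf J}_{\Gamma_1}\oplus{\bf J}_{\Gamma_3}\oplus\cdots\right).
\]
It is a contraction in
$\sD_{\Gamma_0}\oplus\sD_{\Gamma_1^*}\oplus\sD_{\Gamma_2}\oplus\cdots$, where
trivial summands are omitted. These matrices originate in the theory of
orthogonal polynomials on $\dT$ \cite{CMV}. The next theorem was proved by
Arlinski\u{\i}, Golinski\u{\i}, and Tsekanovski\u{\i} \cite{AGT} for defect
numbers equal to one, and by Arlinski\u{\i} \cite[Theorem 8.1]{Arl} in general.

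\begin{theorem}\label{MODEL}
Let $T$ be a completely non-unitary contraction, and let $\{\Gamma_n\}_{n\ge0}$
be the Schur parameters of its characteristic function, so that each $\Gamma_n$
acts from a subspace of $\sD_T$ to a subspace of $\sD_{T^*}$. Then $T$ is
unitarily equivalent to $\cT_0(\{\Gamma^*_n\}_{n\ge0})$.
\end{theorem}

For finite defect numbers this model is a band matrix. Contractivity, however,
is easily lost, for instance when one entry of the matrix is changed or a
feedback loop is closed in the corresponding system. The main goal of this paper
is to determine exactly which operators with finite defects have a model of this
kind up to similarity.

This leads to the similarity problem of Sz.-Nagy and Halmos. Sz.-Nagy proved that
an invertible operator with $\sup_{n\in\dZ}\|T^n\|<\infty$ is similar to a
unitary one \cite{SN1}. He asked whether every power bounded operator is similar
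to a contraction, and confirmed this for compact operators \cite{SN2}. Foguel
\cite{Fog} found a counterexample, and Lebow \cite{Leb} showed that it is not
polynomially bounded. By von Neumann's inequality, polynomial boundedness is
necessary for similarity to a contraction, and Halmos \cite[Problem 6]{Hal} asked
whether it is sufficient. We shall use two well-known results on this problem,
due to Paulsen \cite{Pau1}, \cite{Pau2} and to Pisier \cite{Pis2}, respectively.

\begin{theorem}\label{PAULSEN}
An operator $T$ is similar to a contraction if and only if $M_\cb(T)<\infty$. In
this case $M_\cb(T)=\min\{\|S\|\|S^{-1}\|:\|STS^{-1}\|\le1\}$.
\end{theorem}

\begin{theorem}\label{PISIER}
There are finite matrices $B_n$ such that $M(B_n)\le2$ and
$M_\cb(B_n)\to\infty$. In particular, the answer to the question of Halmos is
negative.
\end{theorem}

Positive results are known for particular classes. Bourgain \cite{Bou2} proved
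that $M_\cb(T)\le cM(T)^4\log(N+1)$ for $T\in\dM_N$. Aleksandrov and Peller
\cite{AP}, completing another result of \cite{Bou2}, showed that polynomially
bounded Foguel--Hankel operators of multiplicity one are similar to contractions.
Davis and Foias \cite{DF} obtained similarity to a contraction for operators with
a bounded characteristic function. Special perturbations of isometries were
treated by Cassier and Timotin \cite{CT}. Gamal' \cite{Gam} proved that a power
bounded rank one perturbation of a unitary operator is similar to a unitary
operator if it is a quasiaffine transform of a singular unitary one. Nikolski and
Treil \cite{NT} showed that linear growth of the resolvent does not make a rank
one perturbation of a unitary operator similar to a normal operator. To our
knowledge, the question of Halmos has not been answered for general finite rank
perturbations, even for rank one perturbations of unitary operators.

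We now state our results. In Section \ref{PERT} we prove that \textit{if $T$ is
polynomially bounded and differs from a contraction by an operator of rank at
most $r$, $r\ge1$, then $T$ is similar to a contraction and}
\[
M_\cb(T)\le cr^4M(T)
\]
(Theorem \ref{MAIN}). Nothing is assumed about the spectrum or the defect numbers
of the contraction, and the estimate does not involve the dimension of the space.

The proof starts from the fact that the difference of the two resolvents has rank
at most $r$ at every point. Polynomial boundedness makes the matrices of this
difference Cauchy transforms of measures of bounded Hilbert--Schmidt variation
(Section \ref{CAUCHY}), whereas complete boundedness requires the trace norm. The
central step, Theorem \ref{KEY} in Section \ref{RANK}, shows that this gap
disappears for holomorphic functions of bounded rank, although the representing
measures may have arbitrarily large rank.

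Section \ref{EXAMPLES} shows that neither hypothesis can be weakened. We construct
a power bounded rank one perturbation of a scalar truncated CMV matrix which is
not polynomially bounded. Thus, for operators with finite defects, the question of
Sz.-Nagy has a negative answer and that of Halmos has a positive one.

In the final Section \ref{MODELS} we show that the similarity can always be chosen
so that the defect numbers stay finite. Together with Theorem \ref{MODEL} this
gives the answer to the question posed above: \textit{an operator with finite
defects is similar to the orthogonal sum of a unitary operator and a truncated
block CMV matrix with finite blocks if and only if it is polynomially bounded}
(Theorem \ref{FINAL}).

\section{Cauchy transforms of matrix-valued measures}\label{CAUCHY}

For $X\in\dM_N$ let $s_1(X)\ge s_2(X)\ge\ldots$ be the singular values. We denote
by $\|X\|$, $\|X\|_2$, and $\|X\|_1$ the operator, Hilbert--Schmidt, and trace
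norms, and put $\langle X,Y\rangle=\tr(XY^*)$. Let $\cO_N$ be the set of
$\dM_N$-valued functions holomorphic in a neighborhood of $\ovl\dD$, and let
$H^1_0$ be the Hardy class of functions vanishing at the origin. For
$\Phi\in\cO_N$ put
\begin{equation}\label{KNORM}
\|\Phi\|_K=\inf\left\{\int_\dT\|\Phi+\Psi^*\|_2\,dm:\;\Psi\in H^1_0(\dM_N)\right\}.
\end{equation}
This is the norm of $\Phi$ in the space of Cauchy transforms. Passing to Fej\'er
means, we may restrict the infimum to polynomials $\Psi$. For a scalar function
$\phi$ the duality $(L^1/H^1_0)^*=H^\infty$ gives
\begin{equation}\label{DUAL}
\|\phi\|_K=\sup\left\{\left|\int_\dT\phi(\xi)p(\bar\xi)\,dm(\xi)\right|:\;
p\mbox{ is a polynomial},\ \|p\|_\infty\le1\right\}.
\end{equation}

Let $\Omega=\{-1,1\}^{2N}$ carry the uniform probability, and write its points as
$\omega=(\e_1,\ldots,\e_N,\e'_1,\ldots,\e'_N)$. The following lemma is a version of
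Bourgain's lifting theorem \cite{Bou1}. We include a proof, which uses the square
root argument of Pisier \cite{Pis1}.

\begin{lemma}\label{LIFT}
Let $\Phi=[\Phi_{ij}]\in\cO_N$ and $\phi_\omega=\sum_{i,j}\e_i\e'_j\Phi_{ij}$.
Then $\|\Phi\|_K\le c\,\bE\|\phi_\omega\|_K$.
\end{lemma}

\begin{proof}
We may assume that $\Phi\ne0$. Put $\alpha=\bE\|\phi_\omega\|_K$ and
$\beta=\|\Phi\|_K$, and let $\|\cdot\|_{p,q}$ be the norm of
$L^p(\dT;L^q(\Omega))$. There are functions $h_1$ and $h_2$ on $\dT\times\Omega$
such that
\[
h_1(\cdot,\omega),\;h_2(\cdot,\omega)\in\phi_\omega+\ovl{H^1_0},\qquad
\|h_1\|_{1,1}\le2\alpha,\qquad\|h_2\|_{1,2}\le2\beta .
\]
Indeed, $h_1$ is chosen for each $\omega$ separately, and
$h_2=\sum\e_i\e_j'(\Phi+\Psi^*)_{ij}$ for a nearly optimal $\Psi$ in
\eqref{KNORM}.

For each $\omega$ write $\ovl{h_2-h_1}=BF^2$, where $B$ is inner, $B(0)=0$, and
$F\in H^2$. Since $|F|\le|h_1|^{1/2}+|h_2|^{1/2}$, we have $F=G_1+G_2$ with
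$|G_l|\le|h_l|^{1/2}$. Let $F_l$ be the Riesz projection of $G_l$ onto $H^2$, so
that $F=F_1+F_2$. The norm of the Riesz projection in $L^2(\dT;L^4(\Omega))$ is
bounded by an absolute constant \cite[Chapter 5]{HNVW}. Hence
\[
\|F_1\|_{2,2}^2\le2\alpha,\qquad\|F_2\|_{2,4}^2\le c\beta .
\]
Consider
\[
v:=h_2-\ovl{BF_2^2}=h_1+\ovl{BF_1^2}+2\ovl{BF_1F_2},\qquad u:=|h_1|+|F_1|^2 .
\]
Then $\|v\|_{1,2}\le c\beta$, $\|u\|_{1,1}\le4\alpha$, and $|v|\le u+2|F_1F_2|$.
Distinguishing the cases $u\ge|v|/2$ and $u<|v|/2$, we get
$|v|\le(2u|v|)^{1/2}+4|F_1F_2|$. By H\"older's inequality,
$\|v\|_{1,4/3}\le c(\alpha\beta)^{1/2}$.

The functions $v_{ij}=\bE(v\e_i\e'_j)$ belong to $\Phi_{ij}+\ovl{H^1_0}$. By
Khinchin's inequality,
$\|\sum t_{ij}\e_i\e_j'\|_{L^4(\Omega)}\le c\|[t_{ij}]\|_2$. By duality,
$\|[v_{ij}(\xi)]\|_2\le c\|v(\xi,\cdot)\|_{L^{4/3}(\Omega)}$. Integrating over
$\dT$ we obtain $\beta\le c(\alpha\beta)^{1/2}$, as required.
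\end{proof}

\section{Holomorphic matrix functions of bounded rank}\label{RANK}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{KEY}
Let $\Phi,\Psi\in\cO_N$, $\Phi(0)=0$, and $r\ge1$. Suppose that
$\rank\Phi(z)\le r$ for all $z\in\ovl\dD$. Then for every $\dM_N$-valued
polynomial $P$
\begin{equation}\label{KEYINEQ}
\left|\int_\dT\langle\Phi,P\rangle\,dm\right|\le
cr^4\,\|P\|_\infty\int_\dT\|\Phi+\Psi^*\|\,dm .
\end{equation}
\end{theorem}

The rank of $\Psi$ is not restricted. The example
$\Phi=P=\diag(z,\ldots,z)\in\cO_r$, $\Psi=0$, shows that the constant has to grow
with $r$.

We use planar Brownian motion $Z_t$, a standard tool in the study of $H^\infty$
and its dual \cite{Var}, \cite{Dur}, \cite{Pis2}. Let $\{\cF_t\}$ be its
filtration and $\tau$ its exit time from $\dD$. If $\sigma\le\rho\le\tau$ are
stopping times and $u$ is subharmonic near $\ovl\dD$, then
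\begin{equation}\label{MEAN}
\bE\left(u(Z_\rho)\,|\,\cF_\sigma\right)\ge u(Z_\sigma),
\end{equation}
with equality for harmonic $u$. By the strong Markov property, $u$ may depend on
$\cF_\sigma$-measurable parameters. Throughout the section
\[
R=4r,\qquad\|X\|_{(R)}=s_1(X)+\ldots+s_R(X).
\]
The Ky Fan norm $\|X\|_{(R)}$ is the maximum of $\RE\langle X,W\rangle$ over
partial isometries $W$ of rank $R$.

\subsection{Two auxiliary estimates}

\begin{lemma}\label{ALG}
Let $g,\Lambda\in\dM_R$, $\Lambda\ge\nu I$, $\nu>0$, and
$\wt g=\Lambda^{-1/2}g\Lambda^{-1/2}$. Then
\[
\|\wt g\|_1\le3\,\RE\tr\wt g+\frac4\nu\left(\|g\|_1-\RE\tr g\right).
\]
\end{lemma}

\begin{proof}
Write $g=U|g|$ with a unitary $U$, and put
\[
X=|g|^{1/2}\Lambda^{-1/2},\qquad Y=\Lambda^{-1/2}(U-I)|g|^{1/2},\qquad
x=\|X\|_2,\qquad y=\|Y\|_2 .
\]
Then $\wt g=X^*X+YX$ and
\[
y^2\le\frac1\nu\big\|(U-I)|g|^{1/2}\big\|_2^2=\frac2\nu\left(\|g\|_1-\RE\tr g\right).
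\]
Since $\RE\tr\wt g\ge x^2-xy\ge(x^2-y^2)/2$, we have
\[
\|\wt g\|_1\le x^2+xy\le\tfrac32x^2+\tfrac12y^2\le3\,\RE\tr\wt g+2y^2 .\qedhere
\]
\end{proof}

The next lemma says that an analytic part of small rank does not allow a harmonic
matrix function to decay much from the value $I$.

\begin{lemma}\label{DET}
Let $a,b\in\cO_R$, $a(z_0)=b(z_0)=0$ for some $z_0\in\dD$, and
$\rank a(z)\le2r$ for $z\in\ovl\dD$. Let $Z_0=z_0$, let $\rho\le\tau$ be a
stopping time, and put $\wt g=I+a(Z_\rho)+b(Z_\rho)^*$. If
$\bE\|\wt g\|_1\le4R$, then
\[
\bP\left(\|\wt g\|\ge e^{-4}(10R)^{-3}\right)\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Put $a_t=a(Z_t)$, $b_t=b(Z_t)$, and $x_t=a_t+b_t^*$. We first repeat Burkholder's
weak type argument \cite{Bur}. Fix $s>0$. Let $\theta$ be the minimum of $\rho$ and
the first time at which $\|x_t\|_2+\|a_t\|_2=s$, and let $H$ be the event that this
equality holds at time $\theta$. The function $\langle a,b^*\rangle=\tr(ab)$ is
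holomorphic and vanishes at $z_0$. Therefore
$\bE\|x_\theta\|_2^2=\bE\|a_\theta\|_2^2+\bE\|b_\theta\|_2^2$. On the other hand,
both on $H$ and off $H$,
\[
\|a_\theta\|_2^2-\|x_\theta\|_2^2\ge s^2{\bf 1}_H-2s\|x_\theta\|_2 .
\]
Taking expectations and using \eqref{MEAN} we get
\[
\bP(\|a_\rho\|\ge s)\le\bP(H)\le\frac2s\,\bE\|x_\rho\|_2\le
\frac2s\,(4R+\sqrt R)\le\frac{10R}s .
\]
Hence the random variables $\xi=\|\wt g\|/(10R)$ and $\eta=\|a_\rho\|/(10R)$ satisfy
$\bE\xi\le1/2$ and $\bE\log^+\eta\le1$.

Now $I+b_\rho^*=\wt g-a_\rho$ and $\rank a_\rho\le2r$. So the last $2r$ singular
values of $I+b_\rho$ do not exceed $\|\wt g\|$, and the first $2r$ do not exceed
$\|\wt g\|+\|a_\rho\|$. The function $\log|\det(I+b)|$ is subharmonic and vanishes
at $z_0$. Thus
\[
0\le\frac1{2r}\,\bE\log|\det(I+b_\rho)|\le2\log(10R)+\bE\log\xi+\bE\log(\xi+\eta).
\]
Since $\log(\xi+\eta)\le\xi+\log^+\eta$ and $\log^+\xi\le\xi$, it follows that
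\[
\bE\log^+(1/\xi)\le2\log(10R)+2 .
\]
By Markov's inequality, $\xi\ge e^{-4}(10R)^{-4}$ with probability at least $1/2$.
\end{proof}

\subsection{The stopping times}

Let $\Phi$ and $\Psi$ be as in Theorem \ref{KEY}, and let $Z_0=0$. Put
\[
h=\Phi+\Psi^*,\qquad J=\int_\dT\|h\|\,dm=\bE\|h(Z_\tau)\| .
\]
Fix $\e>0$ and replace $\Phi$, $\Psi$, $P$ by $\Phi\oplus0$, $\Psi\oplus\e I_R$,
$P\oplus0$. This does not change the left side of \eqref{KEYINEQ}, and it increases
$J$ by at most $\e$. Since $\e$ is arbitrary, we may assume that
\[
N\ge R\quad\mbox{and}\quad s_R(h(z))\ge\e\quad\mbox{for all }z\in\ovl\dD .
\]

We define stopping times $0=\sigma_0\le\sigma_1\le\ldots\le\tau$ by induction.
Write $h_k$, $\Phi_k$, $\Psi_k$ for the values of $h$, $\Phi$, $\Psi$ at
$Z_{\sigma_k}$, and $\bE_k$, $\bP_k$ for the expectation and probability
conditioned on $\cF_{\sigma_k}$. On the event $A_k=\{\sigma_k<\tau\}$ choose
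measurably a singular value decomposition $h_k=\sum_js_je_jf_j^*$, and put
\begin{gather*}
\nu_k=s_R(h_k),\qquad W_k=\sum_{j=1}^{R-1}e_jf_j^*,\\
\Pi_kX=(I-W_kW_k^*)X(I-W_k^*W_k),\qquad y_k(X)=\|X\|_{(R)}-\RE\langle X,W_k\rangle .
\end{gather*}
If $e\perp\ran W_k$ and $f\perp\ran W_k^*$ are unit vectors, then $W_k+ef^*$ is a
partial isometry of rank $R$. Consequently,
\begin{equation}\label{KYFAN}
\|\Pi_kX\|\le y_k(X),\quad X\in\dM_N,\qquad\mbox{and}\qquad y_k(h_k)=\nu_k .
\end{equation}
Let $\sigma_{k+1}$ be the minimum of $\tau$ and the first time $t\ge\sigma_k$ at
which $y_k(h(Z_t))=8\nu_k$. Outside $A_k$ put $\sigma_{k+1}=\tau$, $\nu_k=0$, and
$\Pi_k=\Pi_{k-1}$. By \eqref{KYFAN} and continuity,
\begin{equation}\label{NOISE}
\|\Pi_kh_k\|\le\nu_k,\qquad\|\Pi_kh_{k+1}\|\le8\nu_k\qquad\mbox{on }A_k .
\end{equation}
If $\sigma_{k+1}<\tau$, then $7\e\le y_k(h_{k+1})-y_k(h_k)\le2R\|h_{k+1}-h_k\|$.
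The path $h(Z_t)$ is uniformly continuous on $[0,\tau]$, so almost surely
$\sigma_k=\tau$ for all large $k$.

\begin{lemma}\label{SUM}
$\displaystyle\sum_{k\ge0}\bE\nu_k\le cr^3J$.
\end{lemma}

\begin{proof}
Put $\delta_k=\bE_k\|h_{k+1}\|_{(R)}-\|h_k\|_{(R)}$. By \eqref{MEAN},
\begin{equation}\label{DELTA}
\delta_k\ge0,\qquad\sum_{k\ge0}\bE\delta_k\le\bE\|h(Z_\tau)\|_{(R)}\le RJ .
\end{equation}
We now argue conditionally on $\cF_{\sigma_k}$, on the event
$A_k\cap\{\delta_k\le\nu_k\}$. Since $\bE_kh_{k+1}=h_k$, we have
$\bE_ky_k(h_{k+1})=\nu_k+\delta_k\le2\nu_k$. The function $y_k$ is nonnegative,
and $y_k(h_{k+1})=8\nu_k$ if $\sigma_{k+1}<\tau$. Therefore
\begin{equation}\label{QUARTER}
\bP_k(\sigma_{k+1}<\tau)\le\frac14 .
\end{equation}

Let $V_1$ and $V_2$ be the $N\times R$ matrices with columns $e_1,\ldots,e_R$ and
$f_1,\ldots,f_R$, respectively. Put
\[
\Lambda=V_1^*h_kV_2=\diag(s_1,\ldots,s_R)\ge\nu_kI,\qquad
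g=V_1^*h_{k+1}V_2,\qquad\wt g=\Lambda^{-1/2}g\Lambda^{-1/2}.
\]
Then $\bE_kg=\Lambda$ and $\|g\|_1\le\|h_{k+1}\|_{(R)}$. Hence $\bE_k\wt g=I$ and
$\bE_k(\|g\|_1-\RE\tr g)\le\delta_k$. Lemma \ref{ALG} yields
\[
\bE_k\|\wt g\|_1\le3R+4\le4R .
\]
Further, $\wt g$ is the value at $Z_{\sigma_{k+1}}$ of $I+a+b^*$, where
\[
a=\Lambda^{-1/2}V_1^*(\Phi-\Phi_k)V_2\Lambda^{-1/2},\qquad
b=\Lambda^{-1/2}V_2^*(\Psi-\Psi_k)V_1\Lambda^{-1/2}.
\]
These functions vanish at $Z_{\sigma_k}$, and $\rank a(z)\le2r$. So Lemma
\ref{DET} applies. Together with \eqref{QUARTER} it shows that, with conditional
probability at least $1/4$,
\[
\sigma_{k+1}=\tau\quad\mbox{and}\quad
\|h(Z_\tau)\|\ge\|g\|\ge\nu_k\|\wt g\|\ge e^{-4}(10R)^{-3}\nu_k .
\]
Thus, whether or not $\delta_k\le\nu_k$,
\[
\nu_k\le\delta_k+cR^3\,\bE_k\left(\|h(Z_\tau)\|\,
{\bf 1}_{\{\sigma_k<\tau=\sigma_{k+1}\}}\right).
\]
The events $\{\sigma_k<\tau=\sigma_{k+1}\}$ are pairwise disjoint. It remains to
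take expectations, sum over $k$, and use \eqref{DELTA}.
\end{proof}

\subsection{Proof of Theorem \ref{KEY}}

Assume that $\|P\|_\infty\le1$, and put $\Pi_k'X=X-\Pi_kX$. The map $\Pi'_k$ is
complex linear, and
\begin{equation}\label{TANG}
\rank\Pi'_kX\le2R,\qquad\|\Pi'_kX\|_1\le2R\|X\| .
\end{equation}
The function $\langle\Pi'_k(\Psi^*-\Psi_k^*),P\rangle$ is antiholomorphic and
vanishes at $Z_{\sigma_k}$. Using \eqref{MEAN} twice we get
\[
\bE\langle\Pi'_k(\Psi^*_{k+1}-\Psi_k^*),P(Z_\tau)\rangle=
\bE\langle\Pi'_k(\Psi^*_{k+1}-\Psi_k^*),P(Z_{\sigma_{k+1}})\rangle=0 .
\]
Since $\Phi_n=\sum_{k<n}(\Phi_{k+1}-\Phi_k)$, it follows that
\begin{equation}\label{SPLIT}
\bE\langle\Phi_n,P(Z_\tau)\rangle=
\bE\Big\langle\sum_{k<n}a_k+\Sigma_n,\,P(Z_\tau)\Big\rangle,
\end{equation}
where
\[
a_k=\Pi_k(\Phi_{k+1}-\Phi_k),\qquad\Sigma_n=\sum_{k<n}\Pi'_k(h_{k+1}-h_k).
\]
We estimate both terms in the trace norm.

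The function $\langle\Pi_k(\Phi-\Phi_k),\Pi_k(\Psi^*-\Psi_k^*)\rangle$ is
holomorphic and vanishes at $Z_{\sigma_k}$. Also $\rank a_k\le2r$. Hence, by
\eqref{NOISE},
\[
\bE_k\|a_k\|_2^2=\bE_k\langle a_k,\Pi_k(h_{k+1}-h_k)\rangle\le
9\nu_k\,\bE_k\|a_k\|_1\le9\nu_k\left(2r\,\bE_k\|a_k\|_2^2\right)^{1/2}.
\]
Consequently,
\begin{equation}\label{FIRST}
\bE_k\|a_k\|_1\le\left(2r\,\bE_k\|a_k\|_2^2\right)^{1/2}\le18r\nu_k .
\end{equation}

Summation by parts gives
\[
\Sigma_n=\Pi'_{n-1}h_n-\Pi'_0h_0+\sum_{k=1}^{n-1}(\Pi_k-\Pi_{k-1})h_k .
\]
The matrix $(\Pi_k-\Pi_{k-1})h_k=(\Pi'_{k-1}-\Pi'_k)h_k$ vanishes outside $A_k$. On
$A_k$ it has rank at most $4R$ by \eqref{TANG}, and norm at most
$\nu_k+8\nu_{k-1}$ by \eqref{NOISE}. Moreover, $\|h_0\|\le\bE\|h_n\|\le J$. Thus
\begin{equation}\label{SECOND}
\bE\|\Sigma_n\|_1\le4RJ+36R\sum_{k\ge0}\bE\nu_k .
\end{equation}
By \eqref{SPLIT}, \eqref{FIRST}, \eqref{SECOND}, and Lemma \ref{SUM} we have
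$|\bE\langle\Phi_n,P(Z_\tau)\rangle|\le cr^4J$. As $n\to\infty$, the expectation on
the left tends to $\int_\dT\langle\Phi,P\rangle\,dm$ by bounded convergence. The
theorem is proved. \qed

\section{Finite rank perturbations of contractions}\label{PERT}

\subsection{Completely bounded maps}

\begin{theorem}\label{CB}
Let $u$ be a linear map from the polynomials to $\bL(\sH)$ such that $u(1)=0$ and
$\|u(p)\|\le M\|p\|_\infty$. Suppose that the operator
\[
F(\lambda)=\sum_{n\ge1}\lambda^nu(z^n)
\]
has rank at most $r$ for every $\lambda\in\dD$, where $r\ge1$. Then
\[
\big\|[u(p_{ij})]\big\|\le cr^4M\,\big\|[p_{ij}]\big\|_\infty
\]
for every matrix polynomial $[p_{ij}]$.
\end{theorem}

\begin{proof}
Let $[p_{ij}]$ be of size $N\times N$ and of norm at most one. Fix $0<t<1$ and
vectors $x_j,y_i\in\sH$ with $\sum\|x_j\|^2=\sum\|y_i\|^2=1$. The function
\[
\Phi(z)=\left[(F(tz)x_j,y_i)\right]_{i,j=1}^N
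\]
belongs to $\cO_N$, vanishes at the origin, and has rank at most $r$ on $\ovl\dD$.
In the notation of Lemma \ref{LIFT},
\[
\phi_\omega(z)=(F(tz)x_\omega,y_\omega),\qquad x_\omega=\sum\e'_jx_j,\qquad
y_\omega=\sum\e_iy_i .
\]
For a polynomial $p$ put $p^t(z)=p(tz)$. Then
\[
\int_\dT\phi_\omega(\xi)p(\bar\xi)\,dm(\xi)=(u(p^t)x_\omega,y_\omega),
\]
and \eqref{DUAL} gives $\|\phi_\omega\|_K\le M\|x_\omega\|\|y_\omega\|$. So
$\bE\|\phi_\omega\|_K\le M$. By Lemma \ref{LIFT} there is a matrix polynomial
$\Psi$ with
\[
\int_\dT\|\Phi+\Psi^*\|\,dm\le\int_\dT\|\Phi+\Psi^*\|_2\,dm\le cM .
\]
The polynomial $P(z)=[\,\ovl{p_{ij}(\bar z)}\,]$ has norm at most one. By Theorem
\ref{KEY},
\[
\Big|\sum_{i,j}(u(p^t_{ij})x_j,y_i)\Big|=
\left|\int_\dT\langle\Phi,P\rangle\,dm\right|\le cr^4M .
\]
It remains to let $t\to1$.
\end{proof}

\subsection{Similarity to a contraction}

\begin{theorem}\label{MAIN}
Let $T,T_0\in\bL(\sH)$ be polynomially bounded and $\rank(T-T_0)\le r$, where
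$r\ge1$. Then $T$ is similar to a contraction if and only if $T_0$ is. If $T_0$
is a contraction, then there is an invertible operator $S$ such that
\[
\|STS^{-1}\|\le1,\qquad\|S\|\|S^{-1}\|\le cr^4M(T).
\]
\end{theorem}

\begin{proof}
The map $u(p)=p(T)-p(T_0)$ satisfies the assumptions of Theorem \ref{CB} with
$M=M(T)+M(T_0)$, because
\[
F(\lambda)=(I-\lambda T)^{-1}-(I-\lambda T_0)^{-1}=
\lambda(I-\lambda T)^{-1}(T-T_0)(I-\lambda T_0)^{-1}.
\]
Therefore
\[
M_\cb(T)\le M_\cb(T_0)+cr^4\left(M(T)+M(T_0)\right),
\]
and the same holds with $T$ and $T_0$ interchanged. If $T_0$ is a contraction, then
$M(T_0)=M_\cb(T_0)=1\le M(T)$. Now apply Theorem \ref{PAULSEN}.
\end{proof}

\begin{remark}\label{POLAR}
Suppose that the negative part of $I-T^*T$ has rank at most $r$. If $T=V|T|$ is the
polar decomposition, then $T_0=V\min(|T|,I)$ is a contraction and
$\rank(T-T_0)\le r$. So Theorem \ref{MAIN} applies to every polynomially bounded
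operator for which $I-T^*T$ has finitely many negative squares. By Theorem
\ref{PISIER} the dependence on $r$ cannot be removed. We do not claim that the
power $r^4$ is optimal.
\end{remark}

We record two consequences. The first concerns a passive system
$h_{k+1}=Ah_k+B\xi_k$, $\sigma_k=Ch_k+D\xi_k$, with state space $\sH$ and input space
$\sM$, closed by a feedback $\xi_k=Kh_k$ which need not be passive.

\begin{corollary}
Let $\dim\sM<\infty$, $K\in\bL(\sH,\sM)$, and $A_K=A+BK$. The Lyapunov inequality
$A_K^*XA_K\le X$ has a bounded and boundedly invertible positive solution $X$ if
and only if $A_K$ is polynomially bounded.
\end{corollary}

\begin{proof}
The operator $A$ is a contraction, $BK$ has finite rank, and the inequality means
that $\|X^{1/2}A_KX^{-1/2}\|\le1$.
\end{proof}

\begin{corollary}
Let $L_0$ be a maximal dissipative operator, for instance a self-adjoint one. Let
$L$ be a closed densely defined operator such that $L+iI$ is boundedly invertible
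and $(L+iI)^{-1}-(L_0+iI)^{-1}$ has finite rank. Then $L$ is similar to a maximal
dissipative operator if and only if there is a constant $M$ such that
\[
\|f(L)\|\le M\sup_{{\rm Im}\,\lambda>0}|f(\lambda)|
\]
for all polynomials $f$ in $(\lambda+i)^{-1}$.
\end{corollary}

\begin{proof}
The inequality says that the Cayley transform $T=I-2i(L+iI)^{-1}$ is polynomially
bounded. The operator $T$ is a finite rank perturbation of the Cayley transform of
$L_0$, which is a contraction. Finally, $STS^{-1}$ is a contraction if and only if
$SLS^{-1}$ is maximal dissipative.
\end{proof}

\section{Power bounded operators and compact perturbations}\label{EXAMPLES}

The corner of Foguel's operator \cite{Fog} has infinite rank. The next theorem
shows that the same phenomenon occurs with rank one.

\begin{theorem}\label{POWER}
There exist a truncated CMV matrix $\cT_0$ with scalar Schur parameters and an
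operator $K$ of rank one such that $\cT_0+K$ is power bounded but not polynomially
bounded.
\end{theorem}

\begin{proof}
Take one complete binary tree of each depth $n\ge1$. Number all vertices by
$1,2,3,\ldots$, tree after tree, so that every vertex together with its descendants
occupies an interval of integers beginning with that vertex. Below, $j$ denotes an
inner vertex, $l$ denotes a leaf, and $L_j$ is the set of leaves descending from
$j$. For a vertex $v$ put
\[
d_v=4^{-v^2},\qquad y_v=4^{-v^2-v},\qquad x_v=\sum_wd_w,\qquad z_v=e^{ix_v-y_v}\in\dD,
\]
where the sum is taken over $v$ and its ancestors. Note that $0<x_v<1/3$ and
$\sum_{w>v}d_w\le2d_{v+1}\le d_v/2$.

If $l\in L_j$, then $|z_l-e^{ix_j}|\le3d_{j+1}\le3y_j/16$. Since
$15y_j/16\le1-e^{-y_j}\le y_j$, we obtain
\begin{equation}\label{NEAR}
z_j-z_l=-e^{ix_j}y_j(1+\theta_{jl}),\qquad|\theta_{jl}|\le\tfrac14,\qquad l\in L_j .
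\end{equation}
If $l\notin L_j$, then $x_j-x_l$ is a sum of terms $\pm d_w$ with distinct $w$, one
of which is $d_j$. Hence $|x_j-x_l|\ge d_j/2$ and
\begin{equation}\label{FAR}
|z_j-z_l|\ge cd_j,\qquad l\notin L_j .
\end{equation}

For $j$ and $l$ in the tree of depth $n$ put $a_j=2^n|L_j|^{-1/2}y_j$ and
$b_l=2^{-n}$. Then $\sum b_l^2=1$ and, since $n\le j$, $a_j\le2^{-j}d_j$. In
$\ell^2(\{j\})\oplus\ell^2(\{l\})$ consider
\[
T=\begin{bmatrix}\diag(z_j)&[a_jb_l]\\0&\diag(z_l)\end{bmatrix}.
\]
For a polynomial $p$, the diagonal blocks of $p(T)$ have norm at most
$\|p\|_\infty$, and the corner has entries
\[
a_jb_l\,\frac{p(z_j)-p(z_l)}{z_j-z_l}\,.
\]
By \eqref{FAR}, the entries with $l\notin L_j$ do not exceed
$c2^{-j}b_l\|p\|_\infty$ in modulus. So they form an operator of norm at most
$c\|p\|_\infty$. By \eqref{NEAR}, the remaining entries form, up to unimodular
factors of the rows, the matrix
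\[
X_p=\left[{\bf 1}_{L_j}(l)\,\frac{p(z_j)-p(z_l)}{|L_j|^{1/2}(1+\theta_{jl})}\right].
\]

Let $p(z)=z^q$. Let $k$ be the largest index with $qy_k\ge1$, or $k=0$ if there is
none. Since $j<l$ for $l\in L_j$, the entries of $X_p$ fall into three groups.
\begin{enumerate}
\item $j>k$. Here $|z_j^q-z_l^q|\le2qy_j$. The $j$-th row has norm at most $cqy_j$,
and $\sum_{j>k}qy_j\le2$.
\item $l\le k$. Here $|z_j^q-z_l^q|\le2e^{-qy_l}$. The sum of $|L_j|^{-1}$ over the
ancestors $j$ of $l$ is at most one. So the $l$-th column has norm at most
$ce^{-qy_l}$, and $\sum_{l\le k}e^{-qy_l}\le c$.
\item $j\le k<l$. By the choice of the numbering, $j$ is then $k$ or an ancestor of
$k$. The corresponding rows are majorized entrywise by $c$ times the unit vectors
$|L_j|^{-1/2}{\bf 1}_{L_j}$. Along one branch these vectors have the Gram matrix
$[2^{-|s-s'|/2}]_{s,s'}$, whose norm is less than $6$.
\end{enumerate}
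Hence $\sup_q\|T^q\|<\infty$.

The numbers $1-|z_v|$ decrease at least geometrically, so $\{z_v\}$ is an
interpolating sequence for $H^\infty$ \cite{Nik}. Choose $f\in H^\infty$ with
$f(z_j)=1$ for all inner vertices and $f(z_l)=0$ for all leaves. If $T$ were
polynomially bounded, the matrices $X_p$ would be uniformly bounded for the Fej\'er
means $p$ of $f$, and $X_f$ would be bounded. Let $\chi$ be the indicator of the
leaves of the tree of depth $n$. Since $\RE(1+\theta_{jl})^{-1}\ge4/5$,
\[
\|X_f\chi\|^2\ge\frac{16}{25}\sum_j|L_j|=\frac{16}{25}\,n2^n=\frac{16}{25}\,n\|\chi\|^2,
\]
where the sum is over the inner vertices of this tree. So $T$ is not polynomially
bounded.

Finally, let $B$ be the Blaschke product with zeros $\bar z_v$. The normalized
reproducing kernels at these points form a Riesz basis of $H^2\ominus BH^2$
\cite{Nik}. Therefore $\diag(z_v)$ is similar to the restriction of the backward
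shift to this space. That restriction is a completely non-unitary contraction with
both defect numbers equal to one. By Theorem \ref{MODEL} it is unitarily equivalent
to a scalar matrix $\cT_0$. The same similarity transforms $T$ into a rank one
perturbation of $\cT_0$.
\end{proof}

That finite rank cannot be relaxed is a simple consequence of Pisier's theorem.

\begin{example}
{\bf Compact perturbations of the identity.} Let $\e_1\ge\e_2\ge\ldots$ be any
positive numbers. Take the matrices $B_n\in\dM_{N_n}$ of Theorem \ref{PISIER}.
After multiplying them by numbers slightly less than one, we may assume that their
spectra lie in $\dD$. For $0<t<1$ the matrix $B_n(t)=(B_n+tI)(I+tB_n)^{-1}$ has the
same constants $M$ and $M_\cb$ as $B_n$, and $B_n(t)\to I$ as $t\to1$. Choose $t_n$
so that $\|B_n(t_n)-I\|\le\e_{N_1+\ldots+N_n}$, and put $T=\bigoplus_nB_n(t_n)$. Then
\[
s_j(T-I)\le\e_j\quad(j\ge1),\qquad M(T)\le2,\qquad M_\cb(T)=\infty .
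\]
Thus Theorem \ref{MAIN} fails for trace class perturbations, and for every operator
ideal other than the finite rank operators and zero.
\end{example}

\section{The block CMV matrix models for polynomially bounded operators}
\label{MODELS}

Theorem \ref{PAULSEN} gives no information on the defect numbers of $STS^{-1}$. If
they are infinite, the model of Theorem \ref{MODEL} has infinite blocks. We show
that this can be avoided. The idea is to pass to the analytic center of the set of
solutions of the Lyapunov inequality, a notion borrowed from semidefinite
programming \cite{BV}.

\begin{proposition}\label{DEFECT}
Let $T\in\bL(\sH)$, and suppose that the positive part $\Delta_+$ of
$\Delta=I-T^*T$ has rank at most $r$. Let $T^*X_0T\le X_0$ for some $X_0$ with
$aI\le X_0\le bI$, $a>0$. Then there is an operator $X$ such that
\[
aI\le X\le bI,\qquad T^*XT\le X,\qquad\rank(X-T^*XT)\le2r .
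\]
\end{proposition}

\begin{proof}
Fix $0<\alpha<a$, $\beta>b$, and a finite-dimensional subspace $\sF\subset\sH$. Put
$\sE=\sF+T\sF$. Let $J\in\bL(\sF,\sE)$ be the embedding and let
$A=T\uphar\sF\in\bL(\sF,\sE)$. For self-adjoint $X\in\bL(\sE)$ define
\[
\cD X=J^*XJ-A^*XA\in\bL(\sF).
\]
Note that $((\cD I)f,f)=(\Delta f,f)$ for $f\in\sF$. Call $X$ \textit{admissible} if
$\alpha I<X<\beta I$ and $\cD X\ge0$. The compression of $X_0$ to $\sE$ is
admissible. The function
\[
\varphi(X)=\log\det(X-\alpha I)+\log\det(\beta I-X)
\]
tends to $-\infty$ when an eigenvalue of $X$ approaches $\alpha$ or $\beta$. So it
attains its maximum over the admissible operators at some $X$. Put
\[
P=X-\alpha I>0,\qquad Q=\beta I-X>0,\qquad G=\cD X\ge0 .
\]

We claim that $\rank G\le2r$. Suppose not. The subspace
$\{g\in\sF:A^*QAg\in\ran G\}$ has dimension at least $\rank G>2r$. For $g$ in this
subspace put
\[
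v=A^*QAg,\qquad f=(J^*PJ)^{-1}v .
\]
The vector $f$ depends linearly on $g$. Hence we can choose $g\ne0$ so that
$\Delta_+f=\Delta_+g=0$, and then
\begin{equation}\label{NEG}
(\Delta f,f)\le0,\qquad(\Delta g,g)\le0 .
\end{equation}
Let $u=QAg$, $w=PJf$, and $Y=uu^*-ww^*$. Since $A^*u=J^*w=v$,
\[
\cD Y=J^*uu^*J+A^*ww^*A-2vv^*\ge-2vv^* .
\]
Because $v\in\ran G$, the operator $X+tY$ is admissible for small $t>0$. The
derivative of $\varphi(X+tY)$ at $t=0$ is therefore nonpositive:
\begin{equation}\label{DERIV}
\left[(P^{-1}u,u)-(P^{-1}w,w)\right]+\left[(Q^{-1}w,w)-(Q^{-1}u,u)\right]\le0 .
\end{equation}
We have $(P^{-1}w,w)=(PJf,Jf)=(v,f)$ and
\[
(P^{-1}u,u)\ge2\,\RE(u,Af)-(PAf,Af)=2(v,f)-(PAf,Af).
\]
So the first bracket in \eqref{DERIV} is at least
\[
((\cD P)f,f)=(Gf,f)-\alpha(\Delta f,f).
\]
In the same way, $(Q^{-1}u,u)=(QAg,Ag)=(v,g)$ and
\[
(Q^{-1}w,w)\ge2\,\RE(w,Jg)-(QJg,Jg)=2(v,g)-(QJg,Jg).
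\]
So the second bracket is at least
\[
-((\cD Q)g,g)=(Gg,g)-\beta(\Delta g,g).
\]
Now \eqref{NEG} and \eqref{DERIV} force $Gg=0$. Since $v\in\ran G$, we get
$(QAg,Ag)=(v,g)=0$, that is, $Tg=0$. Then $(\Delta g,g)=\|g\|^2>0$, which
contradicts \eqref{NEG}. The claim is proved.

Apply it to an increasing sequence of subspaces $\sF_n$ with dense union and to
numbers $\alpha_n\uparrow a$, $\beta_n\downarrow b$. We obtain operators $X_n$ and
$G_n$. Extend $X_n$ by zero to $\sH$, and let $X$ be the weak limit of a
subsequence. Then $aI\le X\le bI$, and along this subsequence
\[
((X-T^*XT)f,f')=\lim\,(G_nf,f'),\qquad f,f'\in\bigcup_n\sF_n .
\]
Hence the form on the left is nonnegative, and all its Gram determinants of order
$2r+1$ vanish. By density, $X-T^*XT$ is nonnegative and has rank at most $2r$.
\end{proof}

\begin{theorem}\label{FINAL}
Let $T\in\bL(\sH)$, and let $I-T^*T$ and $I-TT^*$ have rank at most $r$, where
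$r\ge1$. The following conditions are equivalent:
\begin{enumerate}
\item $T$ is polynomially bounded;
\item $T$ is similar to a contraction;
\item $T$ is similar to $U\oplus\cT_0(\{\Gamma_n\}_{n\ge0})$, where $U$ is unitary
and the Schur parameters $\Gamma_n$ act between spaces of dimension at most $2r$.
Either summand may be absent.
\end{enumerate}
If they hold, the similarity in {\rm(3)} can be chosen with condition number at
most $cr^4M(T)$.
\end{theorem}

\begin{proof}
The implication $(3)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(1)$ follows from
von Neumann's inequality. Assume (1). By Remark \ref{POLAR} and Theorem \ref{MAIN}
there is an operator $S$ with $\|STS^{-1}\|\le1$ and
$\|S\|\|S^{-1}\|\le cr^4M(T)$. Put
\[
r_1=\rank(I-T^*T),\qquad r_2=\rank(I-TT^*).
\]
Apply Proposition \ref{DEFECT} to $X_0=S^*S$ with $a=\|S^{-1}\|^{-2}$ and
$b=\|S\|^2$, and let $C=X^{1/2}TX^{-1/2}$. Then
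\[
I-C^*C=X^{-1/2}(X-T^*XT)X^{-1/2}.
\]
So $C$ is a contraction and $\dim\sD_C\le2r_1$. The condition number of $X^{1/2}$
does not exceed $\|S\|\|S^{-1}\|$.

The operator $T$ is Fredholm. The operators $T^*T$ and $TT^*$ have the same nonzero
eigenvalues with the same multiplicities, and therefore
\[
\ind C=\ind T=\dim\ker T-\dim\ker T^*=r_1-r_2 .
\]
The contraction $C$ maps $\ker D_C$ unitarily onto $\ker D_{C^*}$ and maps $\sD_C$
into $\sD_{C^*}$. Hence
\[
\dim\sD_{C^*}=\dim\sD_C-\ind C\le r_1+r_2\le2r .
\]
Finally, $C$ is the orthogonal sum of a unitary operator and a completely
non-unitary contraction with the same defect numbers \cite[Theorem I.3.2]{SF}.
Applying Theorem \ref{MODEL} to the latter we obtain (3).
\end{proof}

\begin{remark}
Theorem \ref{FINAL} applies to every finite rank perturbation of a unitary
operator. It also applies to every matrix obtained by changing finitely many
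entries of a truncated block CMV matrix with finite blocks. By Theorem
\ref{POWER}, condition (1) cannot be replaced by power boundedness.
\end{remark}

\end{document}
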